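\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\ensuremath{\mathbb{R}}}
\def\m{\ensuremath{\mathfrak{m}}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\TTrop}{\mathfrak{Trop}}

\begin{document}

\title{Fibers of tropicalization via linear projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of Payne's theorem that the fibers of tropicalization are Zariski dense. It uses only the basic dimension theory of varieties over a field and the factorization of polynomials in one variable. The key observation is that a subvariety of affine space of codimension at least two satisfies a homogeneous equation, and that this one equation controls a linear projection.
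\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an irreducible subvariety of a torus over an algebraically closed nonarchimedean field. Payne's theorem \cite[Theorem~4.1]{Pay09} says that each point of an initial degeneration of $X$ lifts to a Zariski dense set of points of $X$. The existence of lifts goes back to Kapranov for hypersurfaces \cite{EKL06}. It was stated in general in \cite{SS04}, with a gap in the proof, and was established in various settings in \cite{Dra08, JMM08, Kat09}. See \cite[Section~3.2]{MS15} for a textbook account.

Payne's original plan was to reduce to hypersurfaces by a map of tori, chosen using the polyhedral structure of the tropical variety. A map with all of the required properties need not exist. His correction \cite{Pay12} instead projects to a torus of dimension $\dim X$, proves that the projection is finite over the valuation ring, and applies the going-down theorem. Osserman and Payne deduce density from a principal ideal theorem over valuation rings of rank one, which they prove by noetherian approximation \cite[Theorem~4.2.5]{OP13}. Gubler uses the reduction map for Berkovich spaces \cite[Proposition~4.14]{Gub13}. One can also extend the valuation to the function field and appeal to Robinson's model completeness theorem; see \cite[Section~3.2]{Hal19} for arguments of this kind.

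Here we show that the reduction to hypersurfaces works, and takes a few lines, if maps of tori are replaced by linear projections. We place the origin at a lift to the ambient torus of the given point. If $X$ has codimension at least two, then the cone over $X$ is not dense, so $X$ satisfies a homogeneous equation. This equation alone supplies a direction of projection along which no distant point of $X$ is sent near the origin. The proof needs no polyhedral or Gr\"obner theory, no analytic geometry or model theory, and no theorem on finiteness, dimension, or going-down over the valuation ring.

The strategy of projecting to a hypersurface is Payne's, and our treatment of hypersurfaces is a variant of the argument of Kapranov and of \cite[Proposition~6.1]{Pay09}. The change of coordinates is the classical one from Noether normalization. Generic projections of affine space are used to lift subvarieties in \cite[Theorem~4.1]{GK19}, and changes of variables are central to the recent affine lifting theorem of Bengu\c{s}-Lasnier and Shkolnikov \cite[Theorem~1.1]{BLS26}, which is proved with graded algebras of valuations. What this note adds is the use of the cone to carry out the reduction.

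\section{Preliminaries}

\subsection{Fields}

Throughout, $K$ is an algebraically closed field with a nontrivial valuation $\nu: K^* \rightarrow \R$. We write $G$ for the value group, $R$ for the valuation ring, $\m$ for its maximal ideal, and $k$ for the residue field. Then $k$ is algebraically closed, so it is infinite. The ideal $\m$ is nonzero, so it is also infinite. If $b \in K$ is not in $\m$, then $1/b$ is in $R$.

The notation $\m^n$ always means the Cartesian power $\m \times \cdots \times \m \subset K^n$. Being a product of infinite sets, it is Zariski dense in $K^n$.

\subsection{Varieties} \label{varieties}

Subvarieties are closed, reduced, and irreducible. We use the following standard facts about algebraic sets over $K$; see \cite[Chapter~1, Sections~5 and~6]{Sha13}.
\begin{enumerate}
\item[(a)] A proper closed subset of a variety has smaller dimension. The closure of the image of a morphism has dimension at most that of the source.
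\item[(b)] A subvariety of codimension one in $K^n$ is the zero set of one polynomial.
\item[(c)] If a subvariety $V \subset K^n$ satisfies an equation that is monic in the last coordinate, then forgetting this coordinate maps $V$ onto a subvariety of $K^{n-1}$ of the same dimension.
\end{enumerate}

\subsection{Tropicalization and residues}

We follow the notation of \cite{Pay09}. Let $T$ be an $n$-dimensional torus over $K$ with character lattice $M$, and put $N_G = \Hom(M,G)$. For $x \in T(K)$, the vector $\Trop(x) \in N_G$ is the homomorphism $u \mapsto \nu(\chi^u(x))$.

For $v \in N_G$, the tilted group ring is\footnote{The sign here is that of \cite{OP13}. The opposite sign is printed in \cite{Pay09}, but the present one is needed for $f(x)$ to lie in $R$ when $\Trop(x) = v$, as is used in \cite[Lemma~3.2]{Pay09}.}
\[
R[M]^v = \Big\{ \sum a_u \chi^u \in K[M] \ \Big| \ \nu(a_u) + \langle u,v \rangle \geq 0 \mbox{ whenever } a_u \neq 0 \Big\},
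\]
and $T_v = \Spec R[M]^v$. If $\Trop(x) = v$, then $f \mapsto f(x)$ maps $R[M]^v$ to $R$. Reducing modulo $\m$ gives a point of $T_v(k)$, which is the exploded tropicalization $\TTrop(x)$. It records both the valuations and the leading coefficients of the coordinates of $x$.

\section{Initial forms}

The initial form $\init_v(f)$ of $f \in R[M]^v$ is its image in $R[M]^v \otimes_R k$, the coordinate ring of the special fiber of $T_v$.

\begin{definition}
Let $X \subset T$ be a closed subscheme with ideal $I$. Its tropical reduction $X_v$ is the closed subscheme of the special fiber of $T_v$ defined by the forms $\init_v(f)$, for $f \in I \cap R[M]^v$.
\end{definition}

\noindent If $\Trop(x) = v$, then the value of $\init_v(f)$ at $\TTrop(x)$ is the residue of $f(x)$. Hence $\TTrop$ maps $\Trop^{-1}(v) \cap X(K)$ into $X_v(k)$.

\section{Statement and applications of main result}

\begin{theorem}[{\cite[Theorem~4.1]{Pay09}}] \label{main}
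Let $X \subset T$ be a subvariety, let $v \in N_G$, and let $\underline x \in X_v(k)$. Then the Zariski closure of
\[
\TTrop^{-1}(\underline x) \cap X(K)
\]
is all of $X$.
\end{theorem}

\noindent Irreducibility of $X$ and nontriviality of $\nu$ are implicit in \cite{Pay09}, and both are necessary. The conclusion fails for a pair of points with different tropicalizations, and for the trivial valuation $\TTrop$ is injective.

Since a nonempty $X_v$ has a $k$-point, the theorem also applies to ordinary tropicalization.

\begin{corollary}
Let $X \subset T$ be a subvariety. For each $v \in N_G$ with $X_v \neq \emptyset$, the points of $X(K)$ with tropicalization $v$ form a Zariski dense subset of $X$.
\end{corollary}

\noindent Surjectivity of tropicalization for arbitrary ideals follows as well.

\begin{corollary}
If $X \subset T$ is any closed subscheme and $v \in N_G$, then every point $\underline x \in X_v(k)$ is the exploded tropicalization of a point of $X(K)$.
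\end{corollary}

\begin{proof}
By Theorem~\ref{main}, it is enough to find an irreducible component $Y$ of $X$ with $\underline x \in Y_v(k)$. If there is none, choose for each $Y$ an element of $R[M]^v$ that vanishes on $Y$ and whose initial form is nonzero at $\underline x$. Some power of the product of these elements is in the ideal of $X$, and its initial form is nonzero at $\underline x$, a contradiction.
\end{proof}

\section{Projections of subvarieties of affine space}

Let $y_1, \ldots, y_n$ be the coordinates on $K^n$, and abbreviate $R[y_1, \ldots, y_n]$ to $R[y]$. We write points of $K^n$ as pairs $(a,b)$, with $a \in K^{n-1}$ and $b \in K$, and let $\pi$ be the projection $(a,b) \mapsto a$. A change of coordinates in $\GL_n(R)$ preserves $\m^n$, the ring $R[y]$, homogeneity, and constant terms.

\begin{proposition} \label{coordinates}
Let $V \subsetneq K^n$ be a subvariety. After a change of coordinates in $\GL_n(R)$, there is a polynomial $f \in R[y]$ that vanishes on $V$ and satisfies the following conditions.
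\begin{enumerate}
\item If $V$ has codimension one, then $V$ is the zero set of $f$.
\item If $V$ has codimension at least two, then $f$ is homogeneous.
\item For every $a \in \m^{n-1}$, the value $f(a,1)$ is a unit of $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
In codimension one, let $f$ be a defining equation, as in \ref{varieties}(b). Otherwise $K \times V$ has dimension less than $n$, so by \ref{varieties}(a) some nonzero polynomial vanishes on the cone $\{ sx \mid s \in K, \ x \in V \}$. Expanding in powers of $s$ shows that its homogeneous components vanish on $V$. Let $f$ be a nonzero one.

Divide $f$ by a coefficient of least valuation, so that $f$ is in $R[y]$ and has nonzero image in $k[y]$. Since $k$ is infinite, there is a vector $w \in R^n$ such that $w_n f(w)$ is a unit. Then $e_1, \ldots, e_{n-1}, w$ is a basis of $R^n$, and in the corresponding coordinates $f(0,1)$ is a unit. This gives (3), because $f(a,1) \equiv f(0,1)$ modulo $\m$.
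\end{proof}

\section{Proof of main result}

We begin by choosing coordinates centered at $\underline x$. Fix a basis $u_1, \ldots, u_n$ of $M$, choose $c_i \in K^*$ of valuation $-\langle u_i, v \rangle$, and put $z_i = c_i \chi^{u_i}$. Then
\[
R[M]^v = R[z_1^{\pm 1}, \ldots, z_n^{\pm 1}].
\]
Multiplying each $c_i$ by a unit, we arrange that $\init_v(z_i)$ has value $1$ at $\underline x$. The functions $y_i = z_i - 1$ identify $T(K)$ with an open subset of $K^n$, and
\[
\TTrop^{-1}(\underline x) = \m^n.
\]
Let $V$ be the closure of $X(K)$ in $K^n$. Any $f \in R[y]$ lies in $R[M]^v$, and $\init_v(f)(\underline x)$ is the residue of $f(0)$. Since $\underline x$ is in $X_v(k)$, it follows that
\begin{equation} \label{star}
f(0) \in \m \quad \mbox{for every $f \in R[y]$ that vanishes on $V$.} \tag{$*$}
\end{equation}

\begin{proposition} \label{onto}
Let $V \subset K^n$ be any subvariety of dimension $d$ that satisfies \eqref{star}. Then some linear map $\lambda: K^n \rightarrow K^d$ takes $V \cap \m^n$ onto $\m^d$.
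\end{proposition}

\noindent We argue by induction on the codimension $n-d$. If $V = K^n$, take the identity. Otherwise, choose coordinates and $f$ as in Proposition~\ref{coordinates}. This affects neither \eqref{star} nor the conclusion.

\subsection{Reduction to hypersurfaces}

Suppose $n - d \geq 2$, so $f$ is homogeneous, say of degree $e$. The coefficient of $y_n^e$ in $f$ is the unit $f(0,1)$. By \ref{varieties}(c), the image $V' = \pi(V)$ is a $d$-dimensional subvariety of $K^{n-1}$. It satisfies \eqref{star}, because a polynomial that vanishes on $V'$ also vanishes on $V$.

Let $(a,b)$ be a point of $V$ with $a \in \m^{n-1}$. If $b$ were not in $\m$, then $a/b$ would be in $\m^{n-1}$, and condition (3) would give
\[
0 = f(a,b) = b^e f(a/b, 1) \neq 0.
\]
So $b$ is in $\m$. Therefore $\pi(V \cap \m^n) = V' \cap \m^{n-1}$, and we obtain $\lambda$ by composing $\pi$ with the linear map for $V'$ given by induction.

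\subsection{Lifting on hypersurfaces}

Suppose $n - d = 1$, so $V$ is the zero set of $f$. We claim that $\lambda = \pi$ works. Given $a \in \m^{n-1}$, we must show that $g(s) = f(a,s)$ has a root in $\m$. By (3), $g(1)$ is a unit. By \eqref{star}, $g(0)$ is in $\m$, since it is congruent to the constant term of $f$. If none of the roots $b_1, \ldots, b_r$ of $g$, listed with multiplicity, were in $\m$, then each $1/b_i$ would be in $R$, and
\[
g(1) = g(0) \, (1 - 1/b_1) \cdots (1 - 1/b_r)
\]
would be in $\m$. This contradiction completes the proof of Proposition~\ref{onto}. \qed

\subsection{Conclusion of proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V$ again be the closure of $X(K)$ in $K^n$, let $d$ be its dimension, and let $Z \subset V$ be the closure of
\[
V \cap \m^n = \TTrop^{-1}(\underline x) \cap X(K).
\]
By Proposition~\ref{onto}, the image of $Z$ under a linear map contains $\m^d$, which is dense in $K^d$. By \ref{varieties}(a), $Z$ has dimension at least $d$, and hence $Z = V$.
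\end{proof}

\begin{example}
Let $t \in \m$ be nonzero, and let $V \subset K^3$ be the curve given by $y_1 y_2 = t$ and $y_3 = y_1^2$. The form $y_2 y_3^2 - t y_1^3$ vanishes on $V$ and has value $1$ at $w = (0,1,1)$. Projection along $w$, with coordinates $a = y_2 - y_3$ and $b = y_1$, maps $V$ onto the plane curve $b^3 + ab - t = 0$. For each $a \in \m$ this cubic has a root $b \in \m$, which gives the point $(b, \, a + b^2, \, b^2)$ of $V \cap \m^3$. So $\lambda = y_2 - y_3$ maps $V \cap \m^3$ onto $\m$, although no coordinate function does.
\end{example}

\begin{remark}
The proof never uses the embedding of $G$ in $\R$, so Theorem~\ref{main} holds with the same proof for nontrivial valuations of any rank. Proposition~\ref{onto} also shows that every nonempty fiber of $\TTrop$ on $X(K)$ maps onto $\m^{\dim X}$, a description suggested for generalized power series in \cite[Remark~4.3]{Pay09}.
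\end{remark}

\end{document}
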